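# A short proof of the spinorial classification of Spin(7)-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín-Merchán characterised the classes of Spin(7)-structures by equations for the defining unit spinor $\eta$. We give a short proof of her theorem, including all converses and the formula for the Lee form. It rests on the identity
$$(*d\Omega)\,X\eta=8\,\nabla_X\eta+8\,(D\eta,X\eta)\,\eta,$$
which follows by differentiating the orthogonal projection onto $\eta$. The proof uses no normal form of the Cayley form $\Omega$ and no representation theory of $\mathrm{Spin}(7)$ or $G_2$.

## 1. Introduction

### The theorem

Let $(M,g)$ be a Riemannian spin $8$-manifold with volume form $\nu$ and real spinor bundle $S=S^+\oplus S^-$. Each $S^\pm$ has rank $8$, and $\nu$ acts on it as $\pm1$. We identify vectors with $1$-forms and write Clifford multiplication by juxtaposition. Vectors act skew-symmetrically, exchange $S^+$ and $S^-$, and satisfy $XX=-|X|^2$.

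The inner product of spinors is $(\cdot,\cdot)$, and that of forms is $\langle\cdot,\cdot\rangle$. For an arbitrary local orthonormal frame $(e_j)$, write $\nabla_j=\nabla_{e_j}$ for the Levi-Civita derivative. The Dirac operator is $D=\sum_j e_j\nabla_j$.

A unit section $\eta$ of $S^+$ defines a Spin(7)-structure. Its $4$-form $\Omega$ is given by
$$\langle\Omega,\alpha\rangle=-(\alpha\eta,\eta)\qquad(\alpha\in\Lambda^4).\tag{1}$$
Let $\Lambda^3_8=\{i_U\Omega:U\in TM\}$, and let $\Lambda^3_{48}$ be its orthogonal complement in $\Lambda^3$. Decompose
$$\tau:=*d\Omega=\tau_8+\tau_{48}$$
accordingly. The structure is called *parallel* if $\tau=0$, *locally conformally parallel* if $\tau_{48}=0$, and *balanced* if $\tau_8=0$. Otherwise it is *mixed*. The *Lee form* is the $1$-form $\theta$ such that $\theta\wedge\Omega$ is the orthogonal projection of $d\Omega$ to $\Lambda^1\wedge\Omega$.

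The map $X\mapsto X\eta$ is an isometry from $TM$ onto $S^-$, since both have rank $8$. Hence
$$D\eta=V\eta$$
for a unique vector field $V$.

Let $C:\Lambda^2\to\eta^\perp\subset S^+$ be the map $\alpha\mapsto\alpha\eta$. Its kernel is the Lie algebra $\mathfrak{spin}(7)$ of the stabiliser of $\eta$. Let $c$ be the restriction of $C$ to $(\ker C)^\perp$; we will see that $c$ is invertible. Put
$$A=\operatorname{alt}(c^{-1}\nabla\eta)=\tfrac13\sum_j e_j\wedge c^{-1}\nabla_j\eta,$$
where $\operatorname{alt}$ is the signed average over permutations of the three arguments.

**Theorem 1** ([MM, Theorems 1.1 and 4.5], with converses). *The Lee form is $\theta=\frac87V$. The structure is*

1. *parallel if and only if $\nabla\eta=0$;*
2. *locally conformally parallel if and only if $i_V\Omega=28\operatorname{alt}(c^{-1}\nabla\eta)$, or equivalently $\nabla_X\eta=\frac17(V\wedge X)\eta$ for all $X$;*
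3. *balanced if and only if $D\eta=0$.*

### Earlier proofs

The classes are due to Fernández [Fe], as is the theorem that $d\Omega=0$ implies $\nabla\Omega=0$; see also Bryant [Br]. I know of two routes to Theorem 1.

Martín-Merchán [MM] follows the approach of [ACFH] to $SU(3)$- and $G_2$-structures. She constructs the triple cross product and invokes the existence of Cayley frames, in which $\Omega$ has its $14$-term normal form. She inverts $c$ using the irreducible decomposition of $\Lambda^2$ and the transitivity of $G_2$ on $S^6$. She then finds the components of $\tau$ by expanding two wedge products with $\Omega$ in a Cayley frame. The converse in part 1 is not proved in that argument; it is Fernández's theorem.

The other route is through Ivanov's connection with skew torsion [Iv], from which he had already deduced $D\eta=\frac78\theta\eta$. His proof verifies a formula for $\nabla\Omega$ in a Cayley frame and solves $56$ linear equations in $56$ unknowns. Friedrich [Fr] obtains the existence and uniqueness of this connection by representation theory. Niedziałomski [Ni] derives the intrinsic torsion from Ivanov's formula, including a tensorial version of the second equation in part 2. A related dictionary between the irreducible components of $d\Omega$ and $\nabla\eta$ appears in Tsimpis [Ts].

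### What is new

The contribution of this note is the proof. We let $\tau$ act on *negative* spinors and find that the resulting operator has $\nabla\eta$ and $D\eta$ as its two orthogonal blocks, up to a factor $8$. This is identity (6) below. It replaces the Cayley-frame computations and the representation theory, and it proves Fernández's theorem at the same time.

Two ingredients are borrowed.

- Formula (3) is the classical Fierz expansion of the square of a spinor; see for example [LS]. Differentiating such squares is a familiar technique in generalised geometry [Wi].
- Formula (8), needed only to express part 2 in terms of $\operatorname{alt}$, is [MM, Proposition 4.3].

Both are proved here. Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are applications: they recover Ivanov's theorem and the classification in [MM] of structures on quasi-abelian Lie algebras.

## 2. Proof of Theorem 1

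We use two textbook facts [LM, Chapters I and II]. First, Clifford multiplication
$$e_{i_1}\wedge\dots\wedge e_{i_k}\longmapsto e_I=e_{i_1}\cdots e_{i_k}\qquad(i_1<\dots<i_k)$$
identifies $\Lambda^*$ with $\operatorname{End}(S)$. Second, $\nabla$ preserves this identification, the inner products and $\nu$. The following rules are immediate on monomials.

- A $k$-form acts symmetrically if $k\equiv0,3\pmod 4$, and skew-symmetrically otherwise.
- For every form $\alpha$, we have $X\wedge\alpha=X\alpha+i_X\alpha$.
- For a $4$-form $\alpha$, we have $2i_X\alpha=\alpha X-X\alpha$, $\ *\alpha=\alpha\nu$, and $*(X\wedge\alpha)=i_X{*\alpha}$.

Take $\alpha=X\wedge\beta$ in (1), with $\beta\in\Lambda^3$. The first two rules give
$$\langle i_X\Omega,\beta\rangle=(\beta\eta,X\eta)=(\beta X\eta,\eta).\tag{2}$$
The first equality is the definition of $\Omega$ in [MM], so our conventions agree.

### Step 1. The form $\Omega$ as an operator

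Let $P\phi=(\phi,\eta)\eta$. Every monomial $e_I\ne1$ anticommutes with some $e_j$, so it is traceless. The $e_I$ are therefore an orthonormal basis of $\operatorname{End}(S)$ for the inner product $\frac1{16}\operatorname{tr}(F^{t}G)$, and
$$16P=\sum_I(e_I\eta,\eta)\,e_I .$$
The terms of odd degree vanish because $S^+\perp S^-$. Those of degree $2$ and $6$ vanish by skew-symmetry. By (1), what remains is $1-\Omega+\nu$. Thus
$$\Omega=1+\nu-16P.\tag{3}$$
Differentiating gives
$$(\nabla_j\Omega)\phi=-16\big[(\phi,\eta)\nabla_j\eta+(\phi,\nabla_j\eta)\eta\big].\tag{4}$$
So both $\Omega$ and $\nabla_j\Omega$ annihilate $S^-$. In particular $*\Omega=\Omega\nu=\Omega$, and therefore
$$*(U\wedge\Omega)=i_U\Omega,\qquad \tau=\sum_j*(e_j\wedge\nabla_j\Omega)=\sum_j i_{e_j}\nabla_j\Omega .$$

### Step 2. The key identity

If a $4$-form $\alpha$ annihilates $S^-$, the third rule gives $(i_U\alpha)X\eta=\frac12\alpha\,UX\eta$. Apply this to (3) and (4), using $(UX\eta,\eta)=-g(U,X)$ and
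$$\sum_j(e_jX\eta,\nabla_j\eta)=-(X\eta,D\eta)=-g(V,X).$$
The results are
$$(i_U\Omega)X\eta=UX\eta+8g(U,X)\eta=(U\wedge X)\eta+7g(U,X)\eta,\tag{5}$$
$$\boxed{\ \tau X\eta=8\nabla_X\eta+8g(V,X)\eta.\ }\tag{6}$$
Both $(U\wedge X)\eta$ and $\nabla_X\eta$ are orthogonal to $\eta$, the latter because $|\eta|=1$.

### Step 3. Reading off the classes

A $3$-form that annihilates $S^-=\{X\eta\}$ is zero. Indeed, it is symmetric and exchanges $S^+$ and $S^-$, so it also annihilates $S^+$.

If $\tau=0$, the component of (6) orthogonal to $\eta$ gives $\nabla\eta=0$. If $\nabla\eta=0$, then $V=0$ and (6) gives $\tau=0$. This proves part 1.

Put $\sigma=\tau-\frac87i_V\Omega$. By (5) and (6),
$$\sigma X\eta=8\Big(\nabla_X\eta-\tfrac17(V\wedge X)\eta\Big).\tag{7}$$
The right side is orthogonal to $\eta$, so $\sigma\perp\Lambda^3_8$ by (2). Hence
$$\tau_{48}=\sigma,\qquad \tau_8=\tfrac87\,i_V\Omega=*\big(\tfrac87V\wedge\Omega\big).$$
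The map $U\mapsto i_U\Omega$ is injective, by (5) with $X=U$. So $\theta=\frac87V$, and part 3 follows. Moreover, (7) shows that $\tau_{48}=0$ exactly when $\nabla_X\eta=\frac17(V\wedge X)\eta$ for all $X$.

### Step 4. The formulation with $\operatorname{alt}$

For each $j$, the eight spinors $e_je_k\eta$ form an orthonormal basis of $S^+$, and the one with $k=j$ is $-\eta$. So for $\phi\in\eta^\perp$,
$$CC^*\phi=\sum_{j<k}(\phi,e_je_k\eta)\,e_je_k\eta=\tfrac12\sum_{j,k}(\phi,e_je_k\eta)\,e_je_k\eta=4\phi .$$
Hence $c$ is invertible and $c^{-1}=\frac14C^*$. For every $3$-form $\beta$, it follows that
$$12\langle A,\beta\rangle=\sum_j\big(\nabla_j\eta,(i_{e_j}\beta)\eta\big).$$
Differentiating (1) now gives
$$\langle\tau,\beta\rangle=\sum_j\langle\nabla_j\Omega,e_j\wedge\beta\rangle=-2\sum_j\big((e_j\beta+i_{e_j}\beta)\eta,\nabla_j\eta\big)=2(\beta\eta,V\eta)-24\langle A,\beta\rangle .$$
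By (2), this says
$$\tau=2\,i_V\Omega-24A.\tag{8}$$
Therefore $\tau_{48}=\tau-\frac87i_V\Omega=\frac67(i_V\Omega-28A)$, which completes part 2. $\qquad\blacksquare$

## 3. Two complements

The definition of "locally conformally parallel" sometimes includes the condition $d\theta=0$. Martín Cabrera [Ca] showed that this is automatic. We include a proof, so that Theorem 1 is established for either definition.

**Proposition 2.** *If $d\Omega=\theta\wedge\Omega$, then $d\theta=0$.*

*Proof.* Put $\alpha=d\theta$. Applying $d$ to the hypothesis gives $\alpha\wedge\Omega=0$. For every $2$-form $\beta$ we have $\alpha\beta+\beta\alpha=2\alpha\wedge\beta-2\langle\alpha,\beta\rangle$. Self-duality of $\Omega$ and (1) then give
$$0=\langle\Omega,\alpha\wedge\beta\rangle=(\alpha\eta,\beta\eta)-\langle\alpha,\beta\rangle .$$
So $\alpha=C^*C\alpha$. Applying $C$ gives $C\alpha=4C\alpha$. Hence $C\alpha=0$ and $\alpha=0$. $\blacksquare$

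Next consider the metric connection whose torsion is a $3$-form $T$. It acts on spinors as $\nabla_X+\frac14i_XT$. By (3), it preserves $\Omega$ exactly when it preserves the unit spinor $\eta$.

**Proposition 3** (Ivanov [Iv]). *There is exactly one $3$-form $T$ with $\nabla_X\eta+\frac14(i_XT)\eta=0$ for all $X$, namely*
$$T=\tau-\tfrac43\,i_V\Omega=*d\Omega-\tfrac76*(\theta\wedge\Omega).$$

*Proof.* For any $3$-form $T$, define $W$ by $T\eta=W\eta$. We have $-2i_XT=TX+XT$, and (5) gives $XW\eta=-(i_W\Omega)X\eta+6g(W,X)\eta$. Together with (6), this yields
$$8\nabla_X\eta+2(i_XT)\eta=(\tau-T+i_W\Omega)X\eta-g(8V+6W,X)\eta.\tag{9}$$

Suppose the left side vanishes for all $X$. Put $X=e_j$, multiply by $e_j$ and sum. Since $\sum_je_j\,i_{e_j}T=3T$, we get $8V+6W=0$. Then (9) forces $T=\tau+i_W\Omega=\tau-\frac43i_V\Omega$.

Conversely, pairing (5) and (6) with $\eta$ shows that $(i_V\Omega)\eta=7V\eta$ and $\tau\eta=8V\eta$. So this $T$ has $W=-\frac43V$, and the right side of (9) vanishes. $\blacksquare$

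## 4. Quasi-abelian Lie algebras

The other theorem announced in the introduction of [MM] is proved there using $G_2$-distributions and an octonionic determinant. It follows directly from Theorem 1.

Let $\mathfrak g=\mathbb Re_0\oplus\mathbb R^7$ be a Lie algebra with abelian ideal $\mathbb R^7$, with the standard metric and orientation. Write $\operatorname{ad}(e_0)|_{\mathbb R^7}=B+K$, with $B$ symmetric and $K$ skew-symmetric. Then $\mathfrak g$ is unimodular exactly when $\operatorname{tr}B=0$.

Call $K$ *resonant* if its eigenvalues are $0,\pm i\lambda_1,\pm i\lambda_2,\pm i(\lambda_1+\lambda_2)$ for some $0\le\lambda_1\le\lambda_2$. A Spin(7)-structure on $\mathfrak g$ means one defined by a left-invariant unit section $\eta$ of $S^+$ on the simply connected group.

**Theorem 4** ([MM, Theorem 1.3]). *The algebra $\mathfrak g$ admits a structure that is*

1. *parallel if and only if $B=0$ and $K$ is resonant;*
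2. *locally conformally parallel and not parallel if and only if $B=h\,\mathrm{Id}$ with $h\neq0$ and $K$ is resonant;*
3. *balanced if and only if $\operatorname{tr}B=0$ and $K$ is resonant.*

*If $K\ne0$, it admits a mixed structure.*

*Proof.* For $X,Y\in\mathbb R^7$, Koszul's formula gives
$$\nabla_{e_0}e_0=0,\qquad\nabla_{e_0}Y=KY,\qquad\nabla_Xe_0=-BX,\qquad\nabla_XY=g(BX,Y)e_0 .$$
Let $\kappa$ be the $2$-form $g(K\cdot,\cdot)$ on $\mathbb R^7$. An invariant spinor satisfies $\nabla_Z\eta=\frac12\sum_{j<k}g(\nabla_Ze_j,e_k)e_je_k\eta$ in an invariant frame. Hence
$$\nabla_{e_0}\eta=\tfrac12\kappa\eta,\qquad\nabla_X\eta=-\tfrac12e_0(BX)\eta,\qquad D\eta=\tfrac12e_0\big(\kappa\eta-(\operatorname{tr}B)\eta\big).$$
By Theorem 1, the structure is parallel exactly when $\kappa\eta=0$ and $B=0$. Since $\kappa\eta\perp\eta$, it is balanced exactly when $\kappa\eta=0$ and $\operatorname{tr}B=0$.

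We claim that it is locally conformally parallel exactly when $\kappa\eta=0$ and $B=h\,\mathrm{Id}$ for some $h$. If these conditions hold, then $V=-\frac72he_0$, and the formulas above give $\nabla_Z\eta=\frac17(V\wedge Z)\eta$ for all $Z$.

Conversely, assume this equation and write $\frac17V=ue_0+U$ with $U\in\mathbb R^7$. For $X\in\mathbb R^7$,
$$-\tfrac12e_0(BX)\eta=u\,e_0X\eta+(U\wedge X)\eta .$$
Pair both sides with $e_0X\eta$. The last term contributes $g(U,e_0)|X|^2=0$, so $g(BX,X)=-2u|X|^2$ and $B=-2u\,\mathrm{Id}$. Then $(U\wedge X)\eta=0$ for all $X\in\mathbb R^7$, and a nonzero $X\perp U$ gives $U=0$. Finally, $Z=e_0$ gives $\kappa\eta=0$. This proves the claim.

It remains to decide when $\kappa$ has a kernel on $S^+$. Choose an orthonormal basis $(f_j)$ of $\mathbb R^7$ in which
$$\kappa=\lambda_1J_1+\lambda_2J_2+\lambda_3J_3,\qquad J_a=f_{2a-1}f_{2a},\qquad 0\le\lambda_1\le\lambda_2\le\lambda_3 .$$
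The $J_a$ commute and square to $-1$. The invertible operator $e_0f_{2a}$ preserves $S^+$, anticommutes with $J_a$, and commutes with the other two. So all eight joint eigenvalues $(\pm i,\pm i,\pm i)$ occur on $S^+\otimes\mathbb C$, and $\kappa$ has the eigenvalues $i(\pm\lambda_1\pm\lambda_2\pm\lambda_3)$ there.

Given the ordering of the $\lambda_a$, one of these vanishes exactly when $\lambda_3=\lambda_1+\lambda_2$, that is, when $K$ is resonant. This proves parts 1–3. If $K\neq0$, some eigenvalue is nonzero. Then some unit $\eta$ has $\kappa\eta\ne0$, and its structure is mixed. $\blacksquare$
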